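\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\dbar}{\bar\partial}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

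\begin{document}

\title{A smooth complete toric threefold without tilting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
King conjectured that every smooth complete toric variety has a tilting bundle which is a direct sum of line bundles. The known counterexamples exclude sums of line bundles, and leave open whether a tilting bundle of some other kind always exists. We show that the answer is no. Over any field and in every dimension at least three, there is a smooth complete toric variety with no tilting bundle, no tilting complex, and even no silting complex. The basic example is a non-projective threefold with fourteen rays. The obstruction is that it has arbitrarily small deformations which are not algebraic.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Conjecture~9.3]{Kin} King conjectured that every smooth complete toric variety has a tilting bundle whose summands are line bundles. Hille and Perling \cite{HP1} found a toric surface for which this fails. Further counterexamples were given by Micha{\l}ek \cite{Mic} and, among Fano varieties, by Efimov \cite{Efi}. All of these arguments concern line bundles only, and the evidence about more general objects has been positive. Kawamata \cite{Kaw} constructed full exceptional collections on smooth projective toric varieties. Hille and Perling \cite{HP2} showed that every smooth complete toric surface, including their own counterexample, has a tilting bundle once summands of higher rank are allowed. In \cite{BB} a version of the conjecture was proved for a category glued from all the birational models with a given Cox ring. It is therefore natural to ask whether King's conjecture becomes true when the condition on the summands is dropped. The goal of this article is to show that it does not, even if arbitrary complexes are allowed in place of vector bundles.

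We first fix the terminology. Varieties are over $\CC$ unless another field is named. For objects $E,F$ of a triangulated category we write $\Hom^j(E,F)=\Hom(E,F[j])$, and $\langle E\rangle$ denotes the smallest triangulated subcategory which contains $E$ and is closed under direct summands. Let $Z$ be a smooth complete variety and let $D^b(Z)$ be its bounded derived category of coherent sheaves. An object $G\in D^b(Z)$ is \emph{silting} if
\[
 \langle G\rangle=D^b(Z)\quad\text{and}\quad \Hom^j(G,G)=0\ \text{ for all } j>0.
\]
It is \emph{tilting} if moreover $\Hom^j(G,G)=0$ for all $j<0$. A \emph{tilting bundle} is a vector bundle which is a tilting object. A compact connected complex manifold is \emph{Moishezon} if its field of meromorphic functions has transcendence degree equal to its dimension. This holds in particular for complete algebraic varieties and algebraic spaces.

Our example comes from a twisted hexagonal prism. Let $v_j\in\ZZ^2$, $j\in\ZZ/6$, be the vectors
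\[
 (1,0),\ (1,1),\ (0,1),\ (-1,0),\ (-1,-1),\ (0,-1)
\]
in this cyclic order, so that $v_{j-1}+v_{j+1}=v_j$ and $v_{j+3}=-v_j$. In $N=\ZZ^2\oplus\ZZ$ put
\[
 a_j=(v_j,1),\qquad b_j=(v_j,-1),\qquad n=(0,0,1),\qquad s=(0,0,-1).
\]
Let $\Sigma$ consist of the twenty-four cones spanned by the triples
\begin{equation}\label{e:cones}
 \{n,a_j,a_{j+1}\},\quad \{a_j,a_{j+1},b_{j+2}\},\quad \{a_j,b_{j+1},b_{j+2}\},\quad \{s,b_j,b_{j+1}\},
\end{equation}
together with their faces. Throughout, $\Delta$ denotes a small disc around $0$ in $\CC$, with coordinate $t$.

\begin{theorem}\label{t:main}
With the notation above, the following hold.
\begin{enumerate}[\upshape (a)]
\item $\Sigma$ is the fan of a smooth complete toric threefold $X$.
\item There is a proper holomorphic submersion $\cX\to\Delta$ with central fiber $X$, such that every other fiber $X_t$ contains a smooth compact complex surface with first Betti number $1$. In particular $X_t$ is not Moishezon for $t\ne0$.
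\item $D^b(X)$ has no silting object, and hence no tilting object. The same is true of $D^b(X\times Y)$ for every smooth complete variety $Y$.
\end{enumerate}
\end{theorem}

Although the proof is analytic, the last conclusion does not depend on the ground field.

\begin{corollary}\label{c:main}
For every field $\KK$ and every $d\ge3$ there is a smooth complete toric variety of dimension $d$ over $\KK$ which has no silting object. Over $\CC$, all smooth complete toric varieties of dimension $d$ have tilting bundles if and only if $d\le2$.
\end{corollary}

We remark that the sum of suitable shifts of the members of a full exceptional collection is silting \cite[\S3]{AI}, so these varieties have no such collection either. The threefold $X$ is not projective. Whether every smooth \emph{projective} toric variety has a tilting object is not decided here. Our obstruction cannot apply in that case, since an ample line bundle on a toric variety extends to every small deformation.

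The reason that (b) implies (c) is that a silting object extends to the nearby fibers of any deformation and continues to generate there. By a theorem of To\"en and Vaqui\'e \cite{TV}, this forces the nearby fibers to be algebraic. Similar persistence is known for semiorthogonal decompositions in algebraic families \cite{BOR}. Several ingredients of (b) also have precedents. Campana \cite{Cam} and LeBrun and Poon \cite{LP} showed, using twistor spaces, that the Moishezon property is not preserved by small deformations. Degenerations of non-K\"ahler surfaces to rational surfaces glued along curves appear in the work of Miyake and Oda \cite{Oda}. Obstructions to deforming smooth toric varieties are expressed through simplicial cohomology in \cite{IT}. The twist in \eqref{e:cones} is modeled on Sch\"onhardt's polyhedron \cite{Sch}. What is new is that a cycle of surfaces with non-K\"ahler smoothing can be placed in a smooth complete toric variety, and that the smoothing can be carried out inside a deformation of that variety.

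The article is arranged as follows. In Section~\ref{s:topological} we check that $\Sigma$ is a fan, and use Alexander duality to prove the vanishing result that we need (Lemma~\ref{l:vanish}). Section~\ref{s:smoothing} constructs the deformation of $X$. Section~\ref{s:silting}, which does not involve toric geometry, shows that a variety with a silting object has only Moishezon small deformations (Proposition~\ref{p:silting}). Theorem~\ref{t:main} and Corollary~\ref{c:main} are deduced in Section~\ref{s:proof}.

\section{Combinatorial topological preliminaries}\label{s:topological}

Let $V\subset N$ be the set of the fourteen vectors $n,s,a_j,b_j$, and let $\PP$ be the abstract simplicial complex on $V$ whose maximal faces are the triples \eqref{e:cones}. It is a band of twelve triangles with a cone attached to each of its two boundary hexagons, so its underlying space $\|\PP\|$ is a $2$-sphere. For $I\subset V$ we write $\hat I=V\setminus I$, and $\PP_{\le I}$ for the subcomplex of faces contained in $I$.

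\begin{lemma}\label{l:fan}
$\Sigma$ is a smooth complete fan.
\end{lemma}

\begin{proof}
Each edge of $\PP$ lies in two triangles. The sum of the two vertices opposite to the edge is an integral combination of its endpoints:
\begin{equation}\label{e:walls}
\begin{array}{lcl}
 \{n,a_j\}: && a_{j-1}+a_{j+1}=n+a_j,\\
 \{s,b_j\}: && b_{j-1}+b_{j+1}=s+b_j,\\
 \{a_j,a_{j+1}\}: && n+b_{j+2}=a_{j+1}-a_j,\\
 \{b_{j+1},b_{j+2}\}: && s+a_j=b_{j+1}-b_{j+2},\\
 \{a_j,b_{j+1}\}: && a_{j-1}+b_{j+2}=0,\\
 \{a_j,b_{j+2}\}: && a_{j+1}+b_{j+1}=2a_j+2b_{j+2}.
\end{array}
\end{equation}
Since $\{n,a_j,a_{j+1}\}$ is a basis of $N$, it follows that every triple in \eqref{e:cones} is a basis of $N$. It also follows that the cones of two adjacent triangles lie on opposite sides of their common face. Hence the radial projection from $\|\PP\|$ to the unit sphere of $N_\RR$ is a branched covering, and it suffices to show that it has degree one.

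The six cones spanned by the triples $\{n,a_j,a_{j+1}\}$ cover a neighborhood of $n$ exactly once. None of the other maximal cones contains $n$. This is clear for the cones containing $s$. For the remaining ones it follows from the expressions
\[
 n=a_{j+1}-a_j-b_{j+2}=a_j-b_{j+1}+b_{j+2},
\]
each of which has a negative coefficient. So the degree is one.
\end{proof}

Let $X$ be the toric variety of $\Sigma$, and let $D_\rho$ be the invariant prime divisor of $\rho\in V$. After all terms are moved to the left, the coefficient of $\rho$ in a relation of \eqref{e:walls} is the intersection number of $D_\rho$ with the invariant curve of that edge \cite[\S6.4]{CLS}. The twelve relations in the last two rows have coefficients summing to zero at every $\rho$. Thus $X$ contains a numerically trivial effective curve, and is not projective.

The cohomology of a torus-invariant divisor is graded by $M=\Hom(N,\ZZ)$, and each graded piece can be described in two ways.

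\begin{lemma}\label{l:alexander}
Let $E=\sum c_\rho D_\rho$ and $m\in M$, and put $I=\{\rho\in V\mid \langle m,\rho\rangle+c_\rho<0\}$. Then, with complex coefficients,
\[
 H^i(X,\OO_X(E))_m\cong\widetilde H^{i-1}(\PP_{\le I})\cong\widetilde H_{2-i}(\PP_{\le\hat I}).
\]
\end{lemma}

\begin{proof}
The first isomorphism is \cite[Theorem~9.1.3]{CLS}. The second is used by Jow \cite[\S4]{Jow} for projective fans, and his argument needs only that $\|\PP\|$ is a sphere. Indeed, the complement of $\|\PP_{\le I}\|$ deformation retracts onto $\|\PP_{\le\hat I}\|$ by \cite[Lemma~2.3]{Jow}, so Alexander duality applies.
\end{proof}

From now on $\CC^*$ acts on $X$ through the one-parameter subgroup $n\in N$. A superscript $\inv$ denotes invariants under this action, that is, the sum of the graded pieces with $\langle m,n\rangle=0$.

\begin{lemma}\label{l:vanish}
If $E$ is an effective torus-invariant divisor, then $H^2(X,\OO_X(E))^{\inv}=0$.
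\end{lemma}

\begin{proof}
Let $\langle m,n\rangle=0$. By Lemma~\ref{l:alexander} we must show that $\PP_{\le\hat I}$ is connected. Since $E$ is effective, $\hat I$ contains every $\rho$ with $\langle m,\rho\rangle\ge0$, and in particular it contains $n$ and $s$. Every other vertex of $\PP$ is adjacent to $n$ or to $s$, so it is enough to join $n$ to $s$.

Regard $m$ as a linear form on $\ZZ^2$. It is nonnegative on some $v_j$, and since $v_j=v_{j-1}+v_{j+1}$ it is also nonnegative on a neighbor of $v_j$. So we may assume that it is nonnegative on both $v_j$ and $v_{j+1}$. Then $n,a_j,b_{j+1},s$ is a path in $\PP_{\le\hat I}$.
\end{proof}

\section{Smoothing a cycle of toric surfaces}\label{s:smoothing}

Write $D_j=D_{a_j}$, and put
\[
 D=\sum_{j\in\ZZ/6}D_j,\qquad C_j=D_j\cap D_{j+1}\cong\mathbb{P}^1.
\]
The vertices $a_j$ induce a hexagon in $\PP$. Hence $D$ is a cycle of six smooth toric surfaces crossing normally along the six disjoint curves $C_j$, with no other intersections. The third row of \eqref{e:walls} gives
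\begin{equation}\label{e:degrees}
 D_j\cdot C_j=1,\qquad D_{j+1}\cdot C_j=-1.
\end{equation}
Therefore $\OO_X(D)|_{C_j}$ is trivial. It is generated by the character $m_j$ which takes the value $-1$ on $a_j$ and $a_{j+1}$, and the value $0$ on $n$ and $b_{j+2}$. In particular its sections are $\CC^*$-invariant.

Deformations of the pair $(X,D)$ are controlled by the complex
\[
 \cK=\big[\,T_X\longrightarrow\OO_D(D)\,\big],\qquad \xi\longmapsto \xi(f)/f,
\]
placed in degrees $0$ and $1$, where $f$ is a local equation of $D$. The kernel of this map is $T_X(-\log D)$, and its cokernel is $\bigoplus_j\OO_X(D)|_{C_j}$.

\begin{lemma}\label{l:hyper}
We have $\HH^2(\cK)^{\inv}=0$, and the natural map
\[
 \HH^1(\cK)^{\inv}\longrightarrow\bigoplus_jH^0\big(C_j,\OO_X(D)|_{C_j}\big)\cong\CC^6
\]
is surjective.
\end{lemma}

\begin{proof}
The sheaf of vector fields logarithmic along the whole toric boundary is $N\otimes\OO_X$. Comparing it with $T_X(-\log D)$ gives an equivariant exact sequence
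\[
 0\longrightarrow N\otimes\OO_X\longrightarrow T_X(-\log D)\longrightarrow\bigoplus_{D_\rho\not\subset D}\OO_{D_\rho}(D_\rho)\longrightarrow0.
\]
Since $H^i(X,\OO_X)=0$ for $i>0$, we have $H^2(\OO_{D_\rho}(D_\rho))\cong H^2(\OO_X(D_\rho))$, and this has no invariants by Lemma~\ref{l:vanish}. Hence $H^2(T_X(-\log D))^{\inv}=0$. Both assertions now follow by taking invariants in the exact sequence
\begin{multline*}
 \HH^1(\cK)\longrightarrow\bigoplus_jH^0(\OO_X(D)|_{C_j})\longrightarrow H^2(T_X(-\log D))\\
 \longrightarrow\HH^2(\cK)\longrightarrow\bigoplus_jH^1(\OO_X(D)|_{C_j})=0.\qedhere
\end{multline*}
\end{proof}

\begin{proposition}\label{p:smoothing}
There is a proper holomorphic submersion $\cX\to\Delta$ with central fiber $X$, and a smooth divisor $\cD\subset\cX$ with $\cD|_X=D$, such that $\cD\to\Delta$ is a submersion away from the curves $C_j$ and is given near each point of $C_j$ by $t=xy$ in suitable coordinates.
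\end{proposition}

\begin{proof}
We first construct a formal deformation. Let $\{U_\sigma\}$ be the cover of $X$ by the maximal affine toric charts, let $U_{\sigma\tau}=U_\sigma\cap U_\tau$, and let $f_\sigma$ be the monomial equation of $D$ on $U_\sigma$. Put $R_k=\CC[t]/(t^{k+1})$. By an \emph{invariant deformation of order $k$} we mean the following data:
\begin{enumerate}[(i)]
\item $\CC^*$-equivariant $R_k$-algebra automorphisms $\theta_{\sigma\tau}$ of $\OO(U_{\sigma\tau})\otimes R_k$, equal to the identity modulo $t$ and satisfying the cocycle condition;
\item lifts $F_\sigma\in\OO(U_\sigma)\otimes R_k$ of $f_\sigma$, of the same $\CC^*$-weight as $f_\sigma$, such that $\theta_{\sigma\tau}(F_\tau)$ is a multiple of $F_\sigma$.
\end{enumerate}
Such data glue to a deformation of $X$ over $R_k$ with a relative Cartier divisor deforming $D$. For $k=1$, writing $\theta_{\sigma\tau}=1+t\xi_{\sigma\tau}$ and $F_\sigma=f_\sigma+tg_\sigma$, conditions (i) and (ii) say that $(\xi_{\sigma\tau},g_\sigma/f_\sigma)$ is an invariant $1$-cocycle in the total \v{C}ech complex of $\cK$. By Lemma~\ref{l:hyper} we can choose it so that
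\begin{equation}\label{e:nonzero}
 \text{$g_\sigma$ has no zero on $C_j\cap U_\sigma$, for all $j$ and $\sigma$.}
\end{equation}

Suppose that we have extended these data to order $k$. Each $\theta_{\sigma\tau}$ is the exponential of an invariant vector field with coefficients in $tR_k$, so we can choose equivariant lifts $\theta'_{\sigma\tau}$ and homogeneous lifts $F'_\sigma$ to $R_{k+1}$. We then have
\begin{align*}
 \theta'_{\sigma\tau}\theta'_{\tau\upsilon}&=(1+t^{k+1}\xi_{\sigma\tau\upsilon})\,\theta'_{\sigma\upsilon},\\
 \theta'_{\sigma\tau}(F'_\tau)&\equiv t^{k+1}g_{\sigma\tau}\pmod{F'_\sigma},
\end{align*}
for invariant vector fields $\xi_{\sigma\tau\upsilon}$ and invariant sections $\nu_{\sigma\tau}=g_{\sigma\tau}/f_\tau$ of $\OO_D(D)$. As usual $\xi$ is a \v{C}ech cocycle. Applying the first identity to $F'_\upsilon$ gives
\[
 \nu_{\sigma\tau}+\nu_{\tau\upsilon}-\nu_{\sigma\upsilon}=\xi_{\sigma\tau\upsilon}(f_\upsilon)/f_\upsilon .
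\]
So $(\xi,\nu)$ is an invariant $2$-cocycle for $\cK$. Changing the lifts by $t^{k+1}$ times an invariant $1$-cochain changes this cocycle by the corresponding coboundary. Since $\HH^2(\cK)^{\inv}=0$, we can make it zero. By induction we obtain a compatible system of deformations of $(X,D)$ of all orders.

Next we pass to a convergent family. Let $\mathcal U\to B$ be the Kuranishi family of $X$, which is versal \cite{Gra}, and let $\mathcal H\to B$ be its relative Douady space \cite{Pou}. Our formal deformation is induced by a formal arc in $\mathcal H$ through the point $[D]$. By Artin's approximation theorem \cite{Art} there is a holomorphic arc $\Delta\to\mathcal H$ agreeing with it modulo $t^2$. Pulling back, we get a family $\cX\to\Delta$ and a relative Cartier divisor $\cD\subset\cX$ which induce our chosen first order deformation.

At the smooth points of $D$ the map $\cD\to\Delta$ is a submersion. Near a point of $C_j$ the equation of $\cD$ has the form $xy+tg+t^2h$, and $g$ is a unit by \eqref{e:nonzero}. Dividing $x$ by the unit $-(g+th)$ turns this equation into $xy=t$. The proposition follows after shrinking $\Delta$.
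\end{proof}

\begin{lemma}\label{l:betti}
For small $t\neq0$, the fiber $S_t$ of $\cD\to\Delta$ is a smooth connected compact surface with fundamental group $\ZZ$.
\end{lemma}

\begin{proof}
Let $D_j^\circ$ be the complement in $D_j$ of disjoint open tubular neighborhoods of $C_{j-1}$ and $C_j$. By Proposition~\ref{p:smoothing}, $\cD\to\Delta$ is a semistable degeneration without triple points. Its smooth fiber is therefore obtained topologically by gluing $D_j^\circ$ to $D_{j+1}^\circ$, for each $j$, along the unit normal circle bundles of $C_j$ \cite{Cle}. By \eqref{e:degrees} these circle bundles have Euler number $\pm1$, so they are $3$-spheres.

The toric surface $D_j$ is simply connected, and is obtained from the connected manifold $D_j^\circ$ by attaching two disc bundles along $3$-spheres. By van Kampen's theorem $D_j^\circ$ is simply connected. Thus $S_t$ consists of six simply connected pieces glued in a cycle along simply connected boundaries, and so $\pi_1(S_t)\cong\ZZ$.
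\end{proof}

\section{Silting objects in families}\label{s:silting}

In this section we show that silting objects obstruct non-algebraic deformations. We begin with a form of Nakayama's lemma, stated abstractly because it will be used in two settings.

\begin{lemma}\label{l:nakayama}
Let $R$ be a discrete valuation ring with uniformizer $t$, and let $\cT$ be an $R$-linear triangulated category whose $\Hom$ groups are finitely generated over $R$. Let $\cE\mapsto\cE_0$ be an exact functor from $\cT$ to a triangulated category, whose action on morphisms fits into long exact sequences
\[
 \cdots\to\Hom^j(\cE,\cF)\xrightarrow{\,t\,}\Hom^j(\cE,\cF)\to\Hom^j(\cE_0,\cF_0)\to\Hom^{j+1}(\cE,\cF)\to\cdots.
\]
Suppose that $\Hom^j(\cG_0,\cG_0)=0$ for all $j>0$. Then $\Hom^j(\cG,\cG)=0$ for all $j>0$, and $\cQ_0\in\langle\cG_0\rangle$ implies $\cQ\in\langle\cG\rangle$.
\end{lemma}

\begin{proof}
By Nakayama's lemma,
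\begin{equation}\label{e:nak}
 \Hom^j(\cE_0,\cF_0)=0\quad\Longrightarrow\quad\Hom^j(\cE,\cF)=0.
\end{equation}
This gives the first assertion. For the second, choose $c$ such that $\cQ_0$ is a direct summand of an iterated extension of the objects $\cG_0[i]$ with $|i|\le c$. Then $\Hom^j(\cG,\cQ)=0$ for $j>c$, again by \eqref{e:nak}.

We construct maps $\cQ=\cQ^0\to\cQ^1\to\cdots$, with cones in $\langle\cG\rangle$, such that $\Hom^j(\cG,\cQ^k)=0$ for $j>c-k$. Given $\cQ^k$, a finite set of generators of the $R$-module $\Hom^{c-k}(\cG,\cQ^k)$ defines a map $\cG^{\oplus r}[k-c]\to\cQ^k$. Its cone $\cQ^{k+1}$ has the required property because $\cG$ has no self-extensions of positive degree.

By the long exact sequence, $\Hom^j(\cG_0,\cQ^k_0)=0$ for $j>c-k$. For $k>2c$ this gives $\Hom(\cQ_0,\cQ^k_0)=0$, and so $\Hom(\cQ,\cQ^k)=0$ by \eqref{e:nak}. Hence the composite $\cQ\to\cQ^k$ is zero. It follows that $\cQ[1]$ is a direct summand of the cone of this composite, which lies in $\langle\cG\rangle$.
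\end{proof}

The next lemma is Kuranishi's argument applied to a complex. We give the proof because we need an extension over a disc, and not merely a formal one.

\begin{lemma}\label{l:extend}
Let $\cZ\to\Delta$ be a proper holomorphic submersion with central fiber $Z$. Let $G$ be a bounded complex of holomorphic vector bundles on $Z$ with $\Hom^2(G,G)=0$. Then, after shrinking $\Delta$, there is a perfect complex $\cG$ on $\cZ$ whose derived restriction to $Z$ is $G$.
\end{lemma}

\begin{proof}
Choose a $C^\infty$ trivialization $\cZ\cong Z\times\Delta$ in which the discs $\{z\}\times\Delta$ are holomorphic \cite[Proposition~9.5]{Voi}. In local holomorphic coordinates on $Z$, the bundle $T^{0,1}\cZ$ then has a frame
\[
 \frac{\partial}{\partial\bar t},\qquad L_j=\frac{\partial}{\partial\bar z_j}-\sum_i\varphi_j^i(z,t)\frac{\partial}{\partial z_i},\qquad\text{with }\varphi^i_j(z,0)=0.
\]
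By integrability these vector fields commute, and in particular the $\varphi^i_j$ are holomorphic in $t$. Projecting $L_j$ to $\partial/\partial\bar z_j$ identifies the Dolbeault algebra of the fiber $Z_t$ with $A^{0,*}(Z)$. Its differential becomes $\dbar_t=\sum_jd\bar z_j\wedge L_j$, and the differential on $\cZ$ becomes $d\bar t\wedge\partial/\partial\bar t+\dbar_t$.

Write $G=(E,\epsilon)$, where $E$ is a graded bundle and $\epsilon$ is the differential. Choose a connection $\nabla$ on $E$ compatible with the grading and the holomorphic structure, and put $\nabla_t=\sum_jd\bar z_j\wedge\nabla_{L_j}$. Let $\fg=A^{0,*}(Z,\End E)$, graded by total degree, with differential $d=[\nabla_0+\epsilon,-]$. This is an elliptic complex with cohomology $\Hom^*(G,G)$. Choose Hermitian metrics, and let $d^*$ be the adjoint of $d$. By hypothesis the Laplacian $dd^*+d^*d$ is invertible on $\fg^2$.

For $\alpha\in\fg^1$ the operator $\nabla_t+\epsilon+\alpha$ satisfies the Leibniz rule with respect to $\dbar_t$. Since $\dbar_t^2=0$, its square is an element $F(t,\alpha)$ of $\fg^2$, namely
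\[
 F(t,\alpha)=F(t,0)+[\nabla_t+\epsilon,\alpha]+\alpha^2,\qquad F(0,0)=0.
\]
Consider the following equation for $\beta\in\fg^2$:
\begin{equation}\label{e:kuranishi}
 F(t,d^*\beta)+d^*d\beta=0.
\end{equation}
Let $W^r$ be the Sobolev completion of $\fg^2$ of order $r$, with norm $\|\cdot\|_r$. For $r$ large, the left side of \eqref{e:kuranishi} is a holomorphic map $\Delta\times W^{r+2}\to W^r$ whose derivative in $\beta$ at $(0,0)$ is the Laplacian. The implicit function theorem gives a solution $\beta(t)$, holomorphic in $t$, with $\beta(0)=0$. For small $t$ the equation is semilinear and elliptic. By elliptic bootstrapping $\beta(t)$ is locally bounded, hence holomorphic, with values in every $W^r$. So it is smooth on $Z\times\Delta$.

Put $\alpha=d^*\beta(t)$ and $F=F(t,\alpha)$. We claim that $F=0$ for small $t$. Equation \eqref{e:kuranishi} gives $d^*F=0$. The Bianchi identity $[\nabla_t+\epsilon+\alpha,F]=0$ gives
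\[
 dF=-[\nabla_t-\nabla_0+\alpha,F],\qquad\text{so that}\qquad\|dF\|_0\le C|t|\,\|F\|_1 .
\]
As there are no harmonic elements of degree $2$, the elliptic estimate reads $\|F\|_1\le C'(\|dF\|_0+\|d^*F\|_0)$. The claim follows once $CC'|t|<1$.

Since all coefficients are holomorphic in $t$, the operator
\[
 d\bar t\wedge\partial/\partial\bar t+\nabla_t+\epsilon+\alpha
\]
is a $\dbar$-superconnection of square zero on the pullback of $E$ to $\cZ$. Let $\cG$ be the complex of sheaves of $E$-valued $(0,*)$-forms on $\cZ$ with this differential. Any such superconnection is locally gauge equivalent to the Dolbeault complex of a bounded complex of holomorphic vector bundles (\cite[Lemma~4.5]{Blo}; see also \cite[Theorem~5.2.1]{BSW}). Hence $\cG$ is perfect, and its derived restriction to $Z$ is computed by restricting the superconnection. This restriction is $\nabla_0+\epsilon$, the Dolbeault complex of $G$.
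\end{proof}

The last ingredient is the following theorem.

\begin{theorem}[To\"en--Vaqui\'e \cite{TV}]\label{t:TV}
A compact connected complex manifold is the analytification of an algebraic space if and only if its dg category of perfect complexes is saturated, that is, equivalent to the category of perfect modules over a smooth and proper dg algebra.
\end{theorem}

\begin{proposition}\label{p:silting}
Let $Z$ be a smooth complete variety such that $D^b(Z)$ has a silting object. If $\cZ\to\Delta$ is a proper holomorphic submersion with central fiber $Z$, then $Z_t$ is Moishezon for all sufficiently small $t$.
\end{proposition}

\begin{proof}
Let $G$ be silting. Since $Z$ is smooth and separated, $G$ is represented by a bounded complex of vector bundles. The object $G^\vee\boxtimes G$ generates $D^b(Z\times Z)$ by \cite[Theorem~2.1.2 and Lemma~3.4.1]{BV}, and it is silting by the K\"unneth formula. In particular $\langle G^\vee\boxtimes G\rangle$ contains the structure sheaf of the diagonal. By GAGA, this containment and the vanishing of positive self-extensions also hold for the associated analytic complexes.

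By Lemma~\ref{l:extend}, $G$ extends to a perfect complex $\cG$ on $\cZ$. Let $\cT$ be the direct limit, over smaller and smaller discs $\Delta$, of the derived categories of perfect complexes on $\cZ\times_\Delta\cZ$. Its $\Hom$ groups are stalks at $0$ of higher direct images of perfect complexes, so they are finitely generated over $\CC\{t\}$ by Grauert's coherence theorem. Restriction to $Z\times Z$ satisfies the hypothesis of Lemma~\ref{l:nakayama}, the long exact sequences being induced by multiplication by $t$. The lemma shows that the structure sheaf of the relative diagonal lies in $\langle\cG^\vee\boxtimes\cG\rangle$. Only finitely many morphisms are involved, so this holds over some disc. Restricting to a fiber we get
\begin{equation}\label{e:diagonal}
 \OO_{\delta_t}\in\langle G_t^\vee\boxtimes G_t\rangle
\end{equation}
for all small $t$, where $G_t=\cG|_{Z_t}$ and $\delta_t\subset Z_t\times Z_t$ is the diagonal.

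Let $\cF$ be a perfect complex on $Z_t$. The integral transform with kernel $\OO_{\delta_t}$ takes $\cF$ to itself, and the one with kernel $G_t^\vee\boxtimes G_t$ takes it to $\RHom(G_t,\cF)\otimes_\CC G_t$. So \eqref{e:diagonal} gives $\cF\in\langle G_t\rangle$. The perfect complexes on $Z_t$ are therefore equivalent to the perfect modules over $A=\RHom(G_t,G_t)$. This dg algebra is proper because $Z_t$ is compact. The functor $\RHom(G_t^\vee\boxtimes G_t,-)$ takes $G_t^\vee\boxtimes G_t$ to the free $A$-bimodule of rank one, and takes $\OO_{\delta_t}$ to the diagonal bimodule. So \eqref{e:diagonal} also shows that $A$ is smooth. By Theorem~\ref{t:TV}, $Z_t$ is an algebraic space, and hence is Moishezon.
\end{proof}

\section{Proof of Theorem}\label{s:proof}

It remains to put the preceding sections together.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part~(a) is Lemma~\ref{l:fan}.

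For part~(b), take the family of Proposition~\ref{p:smoothing} over a sufficiently small disc. By Lemma~\ref{l:betti}, every fiber $X_t$ with $t\ne0$ contains a smooth compact surface $S_t$ with $b_1(S_t)=1$. A connected compact complex submanifold of a Moishezon manifold is Moishezon \cite[\S3]{Uen}. A smooth Moishezon surface is projective \cite[\S IV.6]{BHPV}, and so has even first Betti number. Hence no Moishezon manifold contains $S_t$.

For part~(c), let $Y$ be a smooth complete variety, possibly a point. The family $\cX\times Y\to\Delta$ has central fiber $X\times Y$. Each of its other fibers contains a copy of $S_t$, and so is not Moishezon. By Proposition~\ref{p:silting}, $D^b(X\times Y)$ has no silting object.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Let $Z$ be the smooth proper toric scheme over $\ZZ$ defined by the fan of $X\times\mathbb{P}^{d-3}$. Suppose that $Z_\KK$ has a silting object $G$. We will show that $Z_\CC$ has one, contradicting Theorem~\ref{t:main}(c).

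A perfect complex generates $D^b(Z_\KK)$ if and only if its right orthogonal in the derived category of quasi-coherent sheaves is zero \cite[Theorems~2.1.2 and~3.1.1]{BV}. It follows that a complex is silting if and only if it is silting after any given extension of the ground field. If $\KK$ has characteristic zero, then $G$ is defined over a finitely generated subfield. This subfield embeds in $\CC$, and we are done.

If $\KK$ has characteristic $p>0$, we may assume that it is perfect. Let $R$ be its ring of Witt vectors. The obstructions to lifting $G$ successively to $R/p^k$ lie in $\Hom^2(G,G)=0$, and a compatible system of lifts comes from a perfect complex $\cG$ on $Z_R$ \cite[\S\S3.1, 3.6]{Lie}. Apply Lemma~\ref{l:nakayama} to the perfect complexes on $Z_R$, with $t=p$. It shows that $\Hom^j(\cG,\cG)=0$ for $j>0$, and that $\langle\cG\rangle$ contains every perfect complex on $Z_R$. The restriction of $\cG$ to the generic fiber is therefore silting, and we are reduced to characteristic zero.

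This proves the first statement. The second follows because the only smooth complete toric curve is $\mathbb{P}^1$, and smooth complete toric surfaces are projective and rational, so have tilting bundles by \cite{HP2}.
\end{proof}

\end{document}
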